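\documentclass[letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\done}{d_{\ell_1}}
\newcommand{\dinf}{d_{\ell_\infty}}
\newcommand{\dtau}{d_{\tau}}
\newcommand{\dinv}{d_{\bx,\ell_1}}
\newcommand{\norm}[1]{\|#1\|_1}

\begin{document}
\title{A Short Proof of the Rate-Distortion\\ Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the lossy compression of permutations. Wang, Mazumdar and Wornell
determined its rate-distortion function under Kendall tau distance, Spearman's
footrule, Chebyshev distance and inversion-$\ell_1$ distance, for both average-case
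and worst-case distortion. We give a short, self-contained proof of their theorem in
full. The converse is one application of Jensen's inequality followed by a geometric
series, and the achievability is one rounding step. No ball sizes are estimated, and
one pair of bounds covers all four distances and all distortion levels. These bounds
determine the logarithm of the optimal code size to within $O(n)$, where $n$ is the
length of the permutation.
\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{oding} problems on the symmetric group $\Sn$ come in two kinds. In
error correction one asks for many permutations that are far apart, for instance in
Kendall tau distance~\cite{BM} or Chebyshev distance~\cite{KLTT}. In lossy compression
one asks for few permutations that approximate all the others. We are concerned with
the second problem, which has two standard applications.

\textbf{Storage of rankings:}
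An exact record of a ranking of $n$ items takes about $n\log_2 n$ bits. The
rate-distortion function tells what fraction of them must be kept if some error is
acceptable.

\textbf{Approximate sorting:}
A deterministic algorithm that makes at most $q$ comparisons has at most $2^q$ outputs,
and these form a source code. A converse for compression therefore bounds $q$ from
below.

For Spearman's footrule, Giesen, Schuberth and Stojakovi\'c~\cite{GSS} bounded the
number of comparisons from both sides. Wang, Mazumdar and Wornell~\cite{WMW} then found
the rate-distortion function for four distances. Their converse bounds the size of a
ball of inversion vectors by a binomial expression, estimates it with Stirling's
formula, and shows that a small code leaves half of $\Sn$ far from every codeword. It
reaches the footrule and the Chebyshev distance through the Diaconis--Graham
inequality~\cite{DG}. Their achievability uses two schemes, with parameters that
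depend on the distance and on the distortion regime.

Later work also proceeds through ball sizes. Farnoud, Schwartz and Bruck~\cite{FSB}
obtained finer bounds for Kendall tau and Chebyshev distance, using inversion counts
for the former and inequalities for permanents for the latter. Mao, Weed and
Rigollet~\cite{MWR} estimated covering numbers in Kendall tau distance by a volume
argument.

We prove the theorem of~\cite{WMW} without counting the points of any ball. A
permutation is determined by its codeword together with an integer error vector. We
give this vector an exponential weight, whose sum over \emph{all} of $\ZZ^n$ is a power
of a geometric series. Jensen's inequality turns the average distortion directly into a
lower bound on the total weight. This replaces the ball estimates, their asymptotic
evaluation, and the passage from average distortion to a covering radius. The argument
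needs no independence between coordinates, so it applies to the permutation vector
itself, and the Diaconis--Graham inequality drops out as well.

The ingredients are not new. The weighting is the Shannon lower bound~\cite{Shannon}
in the form of a Kraft inequality; see Campbell~\cite{Campbell} and
Merhav~\cite{Merhav}. Our code uses the partition of $\Sn$ that underlies the
subsequence-sorting scheme of~\cite[Section~V-A]{WMW}, with a cruder count of its
classes. What we add is the observation that these two devices, used at one common
scale, give the whole theorem.

Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:rel} records the one
property of the distances that the converse needs. Section~\ref{sec:rd} states the
results and proves the converse. Section~\ref{sec:code} gives the code, and
Section~\ref{sec:end} closes with some remarks.

\section{Problem formulation}
\label{sec:form}

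\subsection{Notation and facts}
Write $[1:n]=\{1,\dots,n\}$, and regard $\sigma\in\Sn$ as the array
$[\sigma(1),\dots,\sigma(n)]$, so that the entry $v$ is in position $\sigma^{-1}(v)$.
Logarithms are natural. In place of Stirling's formula we need only
\begin{equation}
  (n/e)^n\le n!\le n^n, \label{eq:fact}
\end{equation}
whose left half follows from $e^n\ge n^n/n!$.

\subsection{Distortion measures}
\begin{definition}[Inversion vector~\cite{Knuth}]
The \emph{inversion vector} of $\sigma\in\Sn$ is the vector $\bx_\sigma\in\ZZ^n$ whose
coordinate $\bx_\sigma(v)$ counts the entries that are smaller than $v$ and lie to the
right of $v$.
\end{definition}
The first coordinate is always zero and is omitted in~\cite{WMW}. The vector
$\bx_\sigma$ determines $\sigma$: insert $1,2,\dots,n$ in turn into an empty array,
placing $v$ so that $\bx_\sigma(v)$ entries lie to its right.

\begin{definition}[Distances]
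For $\sigma,\pi\in\Sn$, \emph{Spearman's footrule}, the \emph{Chebyshev distance} and
the \emph{inversion-$\ell_1$ distance} are, respectively,
\begin{align*}
  \done(\sigma,\pi)&=\norm{\sigma-\pi},\\
  \dinf(\sigma,\pi)&=\|\sigma-\pi\|_\infty,\\
  \dinv(\sigma,\pi)&=\norm{\bx_\sigma-\bx_\pi}.
\end{align*}
The \emph{Kendall tau distance} $\dtau(\sigma,\pi)$ is the least number of swaps of
adjacent entries that turn $\sigma$ into $\pi$.
\end{definition}
To put the four distances on the same scale, we multiply the Chebyshev distance by $n$
and set
\[
  \cD=\{\done,\ n\dinf,\ \dinv,\ \dtau\}.
\]

\subsection{Rate-distortion problems}
\begin{definition}[Source codes and rates]
A \emph{source code} is a set $\cC\subseteq\Sn$ with a map $f:\Sn\to\cC$. Its
\emph{average-case} and \emph{worst-case distortions} under a distance $d$ are the mean
and the maximum of $d(\sigma,f(\sigma))$ over $\sigma\in\Sn$. Let $\bar A(n,D)$ and
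$\hat A(n,D)$ be the least values of $|\cC|$ for which these, respectively, can be made
at most $D$. For a sequence $D_n\ge0$, the corresponding \emph{rates} are
\[
  \bar R(D_n)=\frac{\log\bar A(n,D_n)}{\log n!},\quad
  \hat R(D_n)=\frac{\log\hat A(n,D_n)}{\log n!}.
\]
\end{definition}
A mean never exceeds a maximum, so $\bar A\le\hat A$.

\section{Relationships between distortion measures}
\label{sec:rel}
We use two standard inequalities:
\begin{equation}
  \done\le n\dinf,\qquad \dinv\le\dtau. \label{eq:rel}
\end{equation}
The first is immediate. For the second (cf.~\cite{BM,JSB}), note that swapping two
adjacent entries changes the relative order of that pair only. It therefore changes one
coordinate of the inversion vector, and changes it by one. Now apply the triangle
inequality along a shortest sequence of swaps.

\begin{lemma}[Integer coordinates]
\label{lem:coord}
For each $d\in\cD$ there is an injective map $\phi:\Sn\to\ZZ^n$ such that
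$\norm{\phi(\sigma)-\phi(\pi)}\le d(\sigma,\pi)$ for all $\sigma,\pi\in\Sn$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:rel}, we may take $\phi(\sigma)=\sigma$ for $\done$ and $n\dinf$, and
$\phi(\sigma)=\bx_\sigma$ for $\dinv$ and $\dtau$.
\end{IEEEproof}

\section{Trade-offs between rate and distortion}
\label{sec:rd}

\subsection{Rate-distortion functions}
Our goal is the following result, which is Theorem~4 of~\cite{WMW}.

\begin{theorem}[Rate-distortion functions]
\label{thm:main}
Fix $0<\delta\le1$. Under each of $\dinv$, $\dtau$ and $\done$, the rates
$\bar R(D_n)$ and $\hat R(D_n)$ both converge, as $n\to\infty$, to
\[
  \begin{cases}
    1 & \text{if } D_n=O(n),\\
    1-\delta & \text{if } D_n=\Theta(n^{1+\delta}).
  \end{cases}
\]
Under $\dinf$, they both converge to
\[
  \begin{cases}
    1 & \text{if } D_n=O(1),\\
    1-\delta & \text{if } D_n=\Theta(n^{\delta}).
  \end{cases}
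\]
\end{theorem}

Every case comes from a single finite-length statement.

\begin{theorem}[Bounds on the code size]
\label{thm:finite}
Let $d\in\cD$, $n\ge1$ and $D\ge0$, and let $m$ be the positive integer with
$n(m-1)\le D<nm$. Then
\[
  \frac{n!}{(3em)^n}\le\bar A(n,D)\le\hat A(n,D)\le\Big\lceil\frac nm\Big\rceil^{n}.
\]
\end{theorem}

For $m\le n$, both ends are $(n/m)^ne^{O(n)}$. Theorem~\ref{thm:main} follows on taking
logarithms, as written out in the Appendix. We prove the lower bound next and the upper
bound in Section~\ref{sec:code}.

\subsection{Converse}
\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
Let $f:\Sn\to\cC$ have average-case distortion at most $D$. With $\phi$ from
Lemma~\ref{lem:coord}, define the error vector
\[
  \bz_\sigma=\phi(\sigma)-\phi(f(\sigma))\in\ZZ^n .
\]
The mean of $\norm{\bz_\sigma}$ over $\Sn$ is at most $D<nm$, and the pair
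$(f(\sigma),\bz_\sigma)$ determines $\phi(\sigma)$, hence $\sigma$. Therefore
\begin{align}
  n!\,e^{-n}
  &\overset{(a)}{\le}\sum_{\sigma\in\Sn}e^{-\norm{\bz_\sigma}/m}\nonumber\\
  &\overset{(b)}{\le}|\cC|\sum_{\bz\in\ZZ^n}e^{-\norm{\bz}/m}
   \overset{(c)}{\le}|\cC|\,(3m)^n. \label{eq:key}
\end{align}
Here $(a)$ is Jensen's inequality for $t\mapsto e^{-t/m}$, and $(b)$ holds because each
pair in $\cC\times\ZZ^n$ arises from at most one $\sigma$. For $(c)$, the sum over
$\ZZ^n$ is the $n$th power of
\[
  \sum_{k\in\ZZ}e^{-|k|/m}=1+\frac{2}{e^{1/m}-1}\le1+2m\le3m .
\]
Rearranging~\eqref{eq:key} gives $|\cC|\ge n!/(3em)^n$.
\end{IEEEproof}

\section{Compression scheme}
\label{sec:code}
The encoder rounds either $\sigma$ or $\sigma^{-1}$ at the same scale $m$.

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
Give each $\sigma\in\Sn$ the label
\[
  \begin{cases}
    \big(\lceil\sigma(i)/m\rceil\big)_{i\in[1:n]} & \text{for } \done,\ n\dinf,\\[2pt]
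    \big(\lceil\sigma^{-1}(v)/m\rceil\big)_{v\in[1:n]} & \text{for } \dinv,\ \dtau.
  \end{cases}
\]
At most $\lceil n/m\rceil^n$ labels occur. Choose one permutation with each of these
labels as a codeword, and map $\sigma$ to the codeword $\pi$ that shares its label. It
suffices to show that $d(\sigma,\pi)\le n(m-1)$, since $n(m-1)\le D$.

In the first case $|\sigma(i)-\pi(i)|\le m-1$ for every $i$, so
$\done\le n\dinf\le n(m-1)$.

In the second case, cut the positions into consecutive blocks of length $m$, the last
possibly shorter. Equal labels mean that each entry lies in the same block in $\sigma$
as in $\pi$. Starting from $\sigma$, move $\pi(1),\pi(2),\dots,\pi(n)$ in turn leftwards
into place by adjacent swaps. Each entry moves within its own block, which takes at most
$m-1$ swaps. Thus $\dinv\le\dtau\le n(m-1)$.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:end}
The proof rests on the fact that $\Sn$, in either system of coordinates, is a set of at
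least $(n/e)^n$ lattice points in a cube of side $n$. Up to a factor $e^{O(n)}$, such a
set is as hard to compress as the whole cube. We have not optimized this factor. Finer
estimates for particular distances and regimes are given in~\cite{WMW,FSB}.

Steps $(b)$ and $(c)$ of~\eqref{eq:key} hold for every code, whatever its distortion.
Changing step $(a)$ alone gives two extensions.

\begin{remark}[Excess distortion]
Each $\sigma$ with $d(\sigma,f(\sigma))\le D$ contributes at least $e^{-n}$ to the
first sum in~\eqref{eq:key}. So, for uniform $\sigma$,
\[
  \mathbb{P}\big[d(\sigma,f(\sigma))\le D\big]\le|\cC|\,(3em)^n/n!\,.
\]
At any fixed rate below the limit in Theorem~\ref{thm:main}, this probability is
$e^{-\Omega(n\log n)}$.
\end{remark}

\begin{remark}[Non-uniform sources]
Let $\sigma$ have a distribution $P$ with entropy $H(P)$, and let the expected
distortion be at most $D$. The first sum in~\eqref{eq:key} is at least
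$\mathbb{E}_P[e^{-\norm{\bz_\sigma}/m}/P(\sigma)]$, which is at least $e^{H(P)-n}$ by
Jensen's inequality. Hence $\log|\cC|\ge H(P)-n\log(3em)$. The code of
Section~\ref{sec:code} works for every $P$, so Theorem~\ref{thm:main} holds for all
sources with $H(P)=(1-o(1))\log n!$.
\end{remark}

\appendix[Proof of Theorem~\ref{thm:main}]
Let $d\in\cD$, and let $A$ be either $\bar A(n,D_n)$ or $\hat A(n,D_n)$. Apply
Theorem~\ref{thm:finite} with $m=\lfloor D_n/n\rfloor+1$. If $m>n$, then $A=1$. If
$m\le n$, then \eqref{eq:fact} and $\lceil n/m\rceil\le2n/m$ give
\[
  \Big(\frac{n}{3e^2m}\Big)^n\le A\le\Big(\frac{2n}{m}\Big)^n .
\]
In both cases
\[
  \log A=n\max\{0,\log(n/m)\}+O(n),
\]
with an absolute implied constant. Set $\delta=0$ when $D_n=O(n)$. Then in both regimes
of the theorem $\log m=\delta\log n+O(1)$ with $0\le\delta\le1$, and so
\[
  \log A=(1-\delta)\,n\log n+O(n).
\]
By~\eqref{eq:fact}, $\log n!=n\log n+O(n)$. Both rates therefore equal
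$1-\delta+O(1/\log n)$. This proves the claim for $\dinv$, $\dtau$ and $\done$. The
claim for $\dinf$ follows because distortion $D_n$ under $\dinf$ is distortion $nD_n$
under $n\dinf$.\hfill\IEEEQED

\end{document}
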